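\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
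\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Hardy inequalities for Toeplitz operators]{Hardy inequalities and oscillation theory\\ for Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hardy inequalities $T_f\ge\rho$ for Toeplitz operators on the discrete half-line with an arbitrary bounded symbol $f$. We prove that a sequence $\rho$ decreasing to zero is a Hardy weight if and only if
\[
 f|g|^2=\kappa+\sum_{n\ge0}(\rho_n-\rho_{n+1})\,|g_0+g_1z+\dots+g_nz^n|^2
\]
on the unit circle for an outer function $g$ and a constant $\kappa\ge0$. This gives a ground state representation and a criterion for optimality with no sign condition on the matrix entries. We also prove that the discrete eigenvalues of $T_f-\rho$ are simple, that the $k$-th eigenvector has exactly $k$ zeros in the unit disc, and that the spectrum above the threshold is purely absolutely continuous. Finally, we find an explicit optimal Hardy weight for every symmetric random walk, and for all products of powers of their symbols, and we show that Hardy's inequality holds for every such walk with the constant $1/4$.
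\end{abstract}

\maketitle

\section{Introduction and main results}

\textit{Hardy's inequality}, found a century ago in connection with Hilbert's double series theorem~\cite{HLP}, asserts that
\begin{equation}\label{eq:hardy}
 \sum_{n=0}^\infty|u_n-u_{n-1}|^2\ge\frac14\sum_{n=0}^\infty\frac{|u_n|^2}{(n+1)^2},\qquad u_{-1}\coloneqq0 .
\end{equation}
The left-hand side is the quadratic form of the discrete Laplacian $-\Delta$, the simplest non-trivial \textit{Toeplitz operator}. In general, we identify $u\in\ell^2(\N_0)$ with the function $u(z)=\sum u_nz^n$ from the Hardy space $H^2$ of the unit disc $\D$. A \textit{symbol} is a real bounded measurable function $f$ on the unit circle $\T$, and the operator $T_f$ is defined by
\[
 \langle u,T_fu\rangle=\int_\T f|u|^2\dd\sigma ,
\]
where $\sigma$ is the normalised arc length. The symbol $|1-z|^{2}$ gives $-\Delta$, and $|1-z|^{2\alpha}$ gives the compression $(-\Delta)^\alpha$ of the fractional Laplacian to the half-line. Other examples are difference operators of higher order and generators of symmetric random walks killed on leaving the half-line. One would like to know which weights $\rho$ satisfy $T_f\ge\rho$, which of them cannot be improved, and what the spectrum of $T_f-\rho$ looks like.

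For second order differential operators and for Schr\"odinger operators on graphs, the first two questions are answered by \textit{criticality theory} \cite{DFP,KPP18,KPP20}. A Hardy inequality holds exactly when there is a positive supersolution $g$, and the substitution $u=g\varphi$ turns the difference of its two sides into a sum of squares. On the half-line, the third question belongs to \textit{Sturm's oscillation theory}, which counts eigenvalues by sign changes. Both theories depend on the off-diagonal matrix entries being non-positive. This fails already for $(-\Delta)^\alpha$ with $\alpha>1$, and for a general symbol neither the matrix nor its inverse has any sign pattern.

We show that both theories have counterparts for \textit{every} Toeplitz operator, provided that the potential is monotone. Sign changes of a sequence are replaced by zeros of its generating function in $\D$, positive solutions by outer functions, and the pointwise product $g\varphi$ by a convolution.

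\subsection{The state of the art}

Optimal Hardy weights on graphs were constructed by Keller, Pinchover, and Pogorzelski~\cite{KPP18}. Recent constructions, including those for non-local graphs, can be found in \cite{HKP1,HKP2,DKP}. Operators which are not of graph type have been treated one family at a time. For integer powers of $-\Delta$, sharp constants and optimal weights are given in \cite{HY,SWp}. Powers of the Dirichlet Laplacian, which are not Toeplitz, are studied in \cite{GKS,DF,SWD}.

Our starting point is the work of \v{S}tampach and Waclawek~\cite{SW}. They proved, for all $\alpha>0$, that
\begin{equation}\label{eq:SW}
 \rho^{(\alpha)}_n\coloneqq\frac{4^\alpha\Gamma^2(\alpha+1/2)}{\pi}\frac{\Gamma(2n+1)}{\Gamma(2n+1+2\alpha)},\qquad n\in\N_0,
\end{equation}
is an optimal Hardy weight for $(-\Delta)^\alpha$. Their proof splits off first order differences until an operator of graph type remains, and it uses a hypergeometric summation. It is therefore tied to the symbol $|1-z|^{2\alpha}$.

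For general symbols, the results known to us concern special potentials. Szeg\H{o}'s theorem settles the case of a weight supported at the origin. Rosenblum~\cite{Ros} proved that a non-scalar $T_f$ is absolutely continuous. G\'erard and Kappeler~\cite{GK} proved that a Toeplitz operator plus a linear potential, which is the Lax operator of the Benjamin--Ono equation, has simple eigenvalues; they used a special case of the shift relation~\eqref{eq:shift} below. The idea of counting negative squares by zeros in the disc goes back to Kre\u{\i}n~\cite{Kre} for Toeplitz matrices, and to Adamjan, Arov, and Kre\u{\i}n~\cite{AAK} for Hankel operators.

\subsection{Organisation}

The results are formulated in Section~\ref{subsec:main}, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:abstract} constructs the ground state and proves Theorems~\ref{thm:gsr} and~\ref{thm:crit}. The spectral Theorem~\ref{thm:spec} is proved in Section~\ref{sec:spec}, and the explicit inequalities of Theorems~\ref{thm:opt} and~\ref{thm:clas} in Section~\ref{sec:explicit}.

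\subsection{Main results}\label{subsec:main}

We write $C_0(\N_0)$ for the finitely supported sequences, that is, for the polynomials, and $P_nu\coloneqq u_0+u_1z+\dots+u_nz^n$.

\begin{definition}
Let $f\ge0$ be a symbol. A non-negative sequence $\rho$ is a \textit{Hardy weight} for $T_f$ if
\[
 Q(u)\coloneqq\langle u,T_fu\rangle-\sum_{n=0}^\infty\rho_n|u_n|^2\ge0\quad\text{for all }u\in C_0(\N_0).
\]
We call $\rho$ \textit{monotone} if $\rho_0>\rho_1\ge\rho_2\ge\dots$ and $\rho_n\to0$.
\end{definition}

\begin{remark}
By Szeg\H{o}'s theorem, $T_f$ has a non-zero Hardy weight if and only if $\log f\in L^1(\T)$. In that case $f=|h|^2$ for a unique outer function $h\in H^\infty$ with $h(0)>0$, the \textit{Szeg\H{o} function} of $f$. The Hardy inequality then extends to the \textit{energy space} $\cE_f\coloneqq\{\phi/h\mid\phi\in H^2\}\supset\ell^2(\N_0)$; see Section~\ref{subsec:toeplitz}.
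\end{remark}

\begin{definition}
A non-zero Hardy weight $\rho$ is \textit{optimal} if it has the following properties.
\begin{enumerate}[(i)]
\item \textit{Criticality}: no Hardy weight other than $\rho$ is pointwise larger than or equal to $\rho$.
\item \textit{Non-attainability}: $Q(u)>0$ for every non-zero $u\in\cE_f$.
\item \textit{Optimality near infinity}: for every $M\in\N$ and $\varepsilon>0$, there is $u\in C_0(\N_0)$ vanishing for $n<M$ such that $Q(u)<\varepsilon\sum_n\rho_n|u_n|^2$.
\end{enumerate}
\end{definition}

This is the definition used in~\cite{SW}, except that (ii) is required in $\cE_f$ and not only in $\ell^2(\N_0)$. Our first theorem describes all monotone Hardy weights of all Toeplitz operators.

\begin{theorem}[ground state representation]\label{thm:gsr}
Let $f\ge0$ be a symbol and $\rho$ a monotone sequence. Then $\rho$ is a Hardy weight for $T_f$ if and only if there are a constant $\kappa\ge0$ and an outer function $g$ with $g(0)=1$ such that
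\begin{equation}\label{eq:fact}
 \boxed{\;f|g|^2=\kappa+\sum_{n=0}^\infty(\rho_n-\rho_{n+1})\,|P_ng|^2\quad\text{a.e. on }\T.\;}
\end{equation}
For every such pair $(\kappa,g)$ and all $u\in\ell^2(\N_0)$, we have
\begin{equation}\label{eq:gsr}
 Q(u)=\kappa\Bigl\|\frac ug\Bigr\|^2+\sum_{n=0}^\infty(\rho_n-\rho_{n+1})\Bigl\|\frac ug\,P_ng-P_nu\Bigr\|^2 .
\end{equation}
Exactly one of the pairs satisfies $\kappa=\inf\{Q(u)\mid u\in C_0(\N_0),\ u_0=1\}$.
\end{theorem}

For this distinguished pair, we call $g$ the \textit{ground state} and $\kappa$ the \textit{defect} of $\rho$. The ground state need not belong to $H^2$.

\begin{remark}\label{rem:barta}
If $\rho$ is supported at the origin, then \eqref{eq:fact} is the Szeg\H{o} factorisation of $f$. In general, the proof shows that the inequality ``$\ge$'' in \eqref{eq:fact} already implies $T_f\ge\rho$. Hence, whenever the best constant $C$ in $T_f\ge C\rho$ is positive, it is given by
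\[
 C=\max_{g\text{ outer}}\ \essinf_{\T}\ \frac{f|g|^2}{\sum_n(\rho_n-\rho_{n+1})|P_ng|^2}.
\]
\end{remark}

The ground state and the defect decide whether a weight can be improved.

\begin{theorem}\label{thm:crit}
Let $\rho$ be a monotone Hardy weight for $T_f$ with ground state $g$ and defect $\kappa$.
\begin{enumerate}[\upshape(i)]
\item The weight is critical if and only if $\kappa=0$ and $g_n\ne0$ for all $n\in\N_0$.
\item The weight is optimal if and only if it is critical and $\sum_n\rho_n|g_n|^2=\infty$.
\end{enumerate}
\end{theorem}

The next theorem does not assume a Hardy inequality. Put $f_{\min}\coloneqq\essinf f$ and $f_{\max}\coloneqq\esssup f$.

\begin{theorem}[oscillation and absolute continuity]\label{thm:spec}
Let $f$ be any symbol, let $\rho$ be a non-increasing sequence tending to zero, and let $H\coloneqq T_f-\rho$, so that $\sigma_{\mathrm{ess}}(H)=[f_{\min},f_{\max}]$.
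\begin{enumerate}[\upshape(i)]
\item The part of $H$ in $(f_{\min},\infty)$ is purely absolutely continuous.
\item If $\rho$ is strictly decreasing, then all eigenvalues $\lambda_0<\lambda_1<\dots$ of $H$ below $f_{\min}$ are simple. The eigenvector of $\lambda_k$ is an outer function times a Blaschke product of degree $k$. In particular, it has exactly $k$ zeros in $\D$, counted with multiplicity.
\end{enumerate}
\end{theorem}

\begin{remark}
No smoothness of $f$ and no rate of decay of $\rho$ are assumed. After a change of sign and the addition of a constant, part (i) applies to every bounded monotone potential. Monotonicity cannot be dropped, even for potentials with finite support. Indeed, for $f=|1-z|^4$ and $\rho=(4,-4,0,0,\dots)$, the sequence $u_n=2^{-n}$ is an eigenvector of $H$ with the embedded eigenvalue $1/4$.
\end{remark}

We turn to explicit weights. The following formula requires a sign condition on the Szeg\H{o} function, but the resulting weight need not be monotone.

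\begin{theorem}\label{thm:opt}
Let $f\ge0$ be a non-constant symbol with $\log f\in L^1(\T)$, and suppose that the Taylor coefficients $v_k$ of $1/h$ are non-negative. Then
\begin{equation}\label{eq:opt}
 \boxed{\;\rho^f_n\coloneqq\frac1{\pi\g_n}\int_0^1\frac{t^nh(t)}{\sqrt{t(1-t)}}\dd t,
 \quad\text{where}\quad\sum_{n=0}^\infty\g_nz^n\coloneqq\frac1{h(z)\sqrt{1-z}},\;}
\end{equation}
is an optimal Hardy weight for $T_f$.
\end{theorem}

\begin{remark}
The hypothesis holds if the Fourier coefficients of $-\log f$ with positive index are non-negative, and this property is preserved by products and positive powers. It is shared by symbols with a zero of infinite order such as $\exp(-|1-z|^{-\beta})$, $0<\beta<1$. By \eqref{eq:ladder} below, it is also shared by the symbol
\begin{equation}\label{eq:walk}
 f(z)=\sum_{k=1}^\infty\mu_k|1-z^k|^2,\qquad\mu_k\ge0,\quad 0<\sum_{k=1}^\infty\mu_k<\infty,
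\end{equation}
of an arbitrary symmetric random walk on $\Z$.
\end{remark}

\begin{remark}
For $h=(1-z)^\alpha$, the beta integral and the duplication formula turn \eqref{eq:opt} into \eqref{eq:SW}, so we recover the main theorem of~\cite{SW}. This weight is strictly decreasing. Hence Theorem~\ref{thm:spec} and non-attainability show that $(-\Delta)^\alpha-\gamma\rho^{(\alpha)}$ is purely absolutely continuous for all $\alpha>0$ and $0\le\gamma\le1$. For $\gamma>1$, its positive spectrum remains purely absolutely continuous and its negative eigenvalues are simple.
\end{remark}

Finally, the classical inequality \eqref{eq:hardy} holds for all symmetric random walks with an unchanged constant. The distance $n+1$ from the boundary has to be replaced by the \textit{renewal function} $V_n\coloneqq v_0+\dots+v_n$.

\begin{theorem}[classical Hardy inequality for random walks]\label{thm:clas}
Let $f$ be of the form \eqref{eq:walk}. Then, for all $u\in\ell^2(\N_0)$ extended by zero to $\Z$,
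\begin{equation}\label{eq:clas}
 \sum_{k=1}^\infty\mu_k\sum_{n\in\Z}|u_n-u_{n-k}|^2\ge\frac14\sum_{n=0}^\infty\frac{|u_n|^2}{V_n^2}.
\end{equation}
The constant $1/4$ is sharp for each walk with $\sum_kk^2\mu_k<\infty$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The norm of $\ell^2(\N_0)=H^2$ is denoted by $\|\cdot\|$, and inner products are linear in the second argument. We write $\cP_N$ for the polynomials of degree at most $N$, and $S$ for the shift $Su(z)=zu(z)$. Given $\rho$, we put $d_n\coloneqq\rho_n-\rho_{n+1}$.

We use the following standard facts \cite{Dur,Nik}. A function is \textit{outer} if it is a unimodular multiple of $\exp\int_\T\frac{\zeta+z}{\zeta-z}\log w(\zeta)\dd\sigma(\zeta)$ with $\log w\in L^1(\T)$. It then has boundary modulus $w$, and it lies in $H^p$ if and only if $w\in L^p(\T)$. Products and quotients of outer functions are outer. Every non-zero $u\in H^2$ is the product of an inner function $\vartheta$ and an outer function. By \textit{Beurling's theorem}, the polynomial multiples of $u$ are dense in $\vartheta H^2$. The space $K_\vartheta\coloneqq H^2\ominus\vartheta H^2$ has finite dimension $k$ if and only if $\vartheta$ is a Blaschke product of degree $k$. Bounded functions are dense in $K_\vartheta$, because its reproducing kernels are bounded.

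\subsection{Toeplitz operators}\label{subsec:toeplitz}

Every bounded self-adjoint Toeplitz matrix is of the form $T_f$, and both its spectrum and its essential spectrum equal $[f_{\min},f_{\max}]$; see~\cite{BS}. \textit{Szeg\H{o}'s theorem} \cite[Ch.~2]{Sim} states that, for $f\ge0$,
\begin{equation}\label{eq:szego}
 \inf\bigl\{\langle u,T_fu\rangle\bigm|u\in C_0(\N_0),\ u_0=1\bigr\}=\exp\int_\T\log f\dd\sigma .
\end{equation}
Since $S^*T_fS=T_f$, every term of a Hardy weight is at most the right-hand side of \eqref{eq:szego}. So Hardy weights are bounded, and a non-zero one exists exactly when $\log f\in L^1(\T)$. The same invariance gives the \textit{shift relation}
\begin{equation}\label{eq:shift}
 Q(Su)=Q(u)+\sum_{n=0}^\infty d_n|u_n|^2,\qquad u\in\ell^2(\N_0),
\end{equation}
for any symbol and any bounded $\rho$.

Let $\delta_0\coloneqq(1,0,0,\dots)$. For real $\zeta<f_{\min}$, the number $\langle\delta_0,(T_f-\zeta)^{-1}\delta_0\rangle$ is the reciprocal of the infimum \eqref{eq:szego} for $f-\zeta$. By analytic continuation,
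\begin{equation}\label{eq:weyl}
 \langle\delta_0,(T_f-\zeta)^{-1}\delta_0\rangle=\exp\Bigl(-\int_\T\log(f-\zeta)\dd\sigma\Bigr),\qquad\Im\zeta>0,
\end{equation}
with the principal branch of the logarithm.

Suppose that $f\ge0$ and $\log f\in L^1(\T)$. We equip $\cE_f$ with the norm $\|hu\|$, whose square is $\langle u,T_fu\rangle$ for $u\in\ell^2(\N_0)$. The Taylor coefficients are continuous functionals on $\cE_f$, and polynomials are dense by Beurling's theorem. If $\rho$ is a Hardy weight, Fatou's lemma shows that $Q(u)=\|hu\|^2-\sum_n\rho_n|u_n|^2$ is a continuous non-negative form on $\cE_f$.

\begin{lemma}\label{lem:null}
Let $\rho\ne0$ be a Hardy weight. Suppose that $u^N\in\cE_f$ satisfy $Q(u^N)\to0$ and $u^N_n\to g_n$ for each $n\in\N_0$. If all $g_n$ are non-zero, then $\rho$ is critical. If $\sum_n\rho_n|g_n|^2=\infty$, then $\rho$ is optimal near infinity.
\end{lemma}
\begin{proof}
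By density, we may assume that the $u^N$ are polynomials. If $\tilde\rho\ge\rho$ is a Hardy weight, then $(\tilde\rho_n-\rho_n)|u^N_n|^2\le Q(u^N)\to0$. This gives the first claim.

For the second, fix $M$ and put $w^N\coloneqq u^N-P_{M-1}u^N$. Since $\sqrt Q$ is a seminorm and the polynomials $P_{M-1}u^N$ converge, $Q(w^N)$ is bounded. On the other hand, $\sum_n\rho_n|w^N_n|^2\to\infty$ by Fatou's lemma.
\end{proof}

\section{Construction of the ground state}\label{sec:abstract}

Throughout this section, $f\ge0$ and $\rho$ is monotone, so that $d_0>0$ and $d_n\ge0$. Given $\kappa\ge0$ and $b\in H^2$ with $b(0)=1$, let $g\coloneqq1/b$ as a formal power series and define
\begin{equation}\label{eq:Phi}
 \Phi[\kappa,b]\coloneqq|b|^2\Bigl(\kappa+\sum_{n=0}^\infty d_n|P_ng|^2\Bigr)\ge d_0|b|^2\quad\text{on }\T .
\end{equation}
Equation \eqref{eq:fact} says that $f=\Phi[\kappa,1/g]$. We begin with an identity for symbols of this form.

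\begin{lemma}\label{lem:identity}
Let $\kappa\ge0$ and $b\in H^\infty$ with $b(0)=1$. For all $u\in H^2$, we have
\[
 \int_\T\Phi[\kappa,b]\,|u|^2\dd\sigma=\sum_{n=0}^\infty\rho_n|u_n|^2+\kappa\|bu\|^2+\sum_{n=0}^\infty d_n\|bu\,P_ng-P_nu\|^2 .
\]
In particular, if $f\ge\Phi[\kappa,b]$, then
\begin{equation}\label{eq:lower}
 Q(u)\ge\int_\T\bigl(f-\Phi[\kappa,b]\bigr)|u|^2\dd\sigma+\kappa|u_0|^2+d_0\|bu-u_0\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $bP_ng=1+\mathcal O(z^{n+1})$, the functions $bu\,P_ng$ and $u$ have the same Taylor coefficients up to order $n$. Hence
\[
 \|bu\,P_ng\|^2=\|P_nu\|^2+\|bu\,P_ng-P_nu\|^2 .
\]
Multiply by $d_n$, sum over $n$, and use $\sum_nd_n\|P_nu\|^2=\sum_n\rho_n|u_n|^2$. To get \eqref{eq:lower}, keep only the term $n=0$ of the last series in the lemma and note that $\|bu\|\ge|u_0|$.
\end{proof}

For the converse, we minimise $Q$ over polynomials of a fixed degree. For $\rho=0$, the next lemma would reduce to the Bernstein--Szeg\H{o} approximation from the theory of orthogonal polynomials~\cite{Sim}.

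\begin{lemma}\label{lem:section}
Let $\rho$ be a monotone Hardy weight and $N\in\N$. Then $Q$ attains its minimum $\kappa_N$ on $\{u\in\cP_N\mid u_0=1\}$ at a polynomial $g^N$ without zeros in $\overline\D$. With $\Phi_N\coloneqq\Phi[\kappa_N,1/g^N]$, we have
\begin{equation}\label{eq:moments}
 \int_\T f|u|^2\dd\sigma=\int_\T\Phi_N|u|^2\dd\sigma\quad\text{for all }u\in\cP_N .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:shift} and $Q\ge0$, we have $Q(S^ju)\ge Q(Su)\ge d_0|u_0|^2$ for $j\ge1$. So $Q$ is positive definite on $S\cP_{N-1}$. Consequently, the minimiser $g^N$ exists and is $Q$-orthogonal to $S\cP_{N-1}$.

Suppose that $g^N(a)=0$, and write $g^N=(z-a)w$ with $w\in\cP_{N-1}$. Then $w_0\neq0$ and $aw=Sw-g^N$. Orthogonality and \eqref{eq:shift} give
\[
 |a|^2Q(w)=Q(Sw)+\kappa_N\ge Q(w)+d_0|w_0|^2>Q(w).
\]
As $Q(w)\ge0$, it follows that $|a|>1$.

Now let $u\in\cP_N$ and $F\coloneqq u/g^N\in H^2$. Put $u^i\coloneqq g^N\cdot(S^*)^iF$ for $i\in\N_0$. Then
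\[
 u^0=u\quad\text{and}\quad u^i=F_i\,g^N+Su^{i+1}.
\]
By induction, $u^{i+1}\in\cP_{N-1}$. Using orthogonality and \eqref{eq:shift} once more, we obtain
\[
 Q(u^i)=\kappa_N|F_i|^2+\sum_{n=0}^\infty d_n|u^{i+1}_n|^2+Q(u^{i+1}).
\]
Since $u^i\to0$ in $H^2$, summation over $i$ yields
\[
 Q(u)=\kappa_N\|F\|^2+\sum_{n=0}^\infty d_n\sum_{i=1}^\infty|u^i_n|^2 .
\]
The number $u^i_n=\sum_{k\le n}g^N_kF_{n+i-k}$ is the coefficient of $z^{n+i}$ in $F\,P_ng^N$. Hence the inner sum equals $\|F\,P_ng^N-P_nu\|^2$. A comparison with Lemma~\ref{lem:identity} gives \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gsr}]
a) \emph{Sufficiency}: Suppose that \eqref{eq:fact} holds, possibly with ``$\ge$'' in place of equality. The outer function $b\coloneqq1/g$ satisfies $d_0|b|^2\le f$, so it belongs to $H^\infty$. By \eqref{eq:lower}, $\rho$ is a Hardy weight. In the case of equality, Lemma~\ref{lem:identity} is the identity \eqref{eq:gsr}.

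b) \emph{Necessity}: Let $\rho$ be a Hardy weight, and keep the notation of Lemma~\ref{lem:section}. The numbers $\kappa_N$ decrease to
\[
 \kappa\coloneqq\inf\{Q(u)\mid u\in C_0(\N_0),\ u_0=1\}.
\]
By \eqref{eq:Phi} and \eqref{eq:moments} with $u=1$, the functions $b^N\coloneqq1/g^N$ satisfy $d_0\|b^N\|^2\le\int_\T f\dd\sigma$. We pass to a subsequence which converges weakly in $H^2$ to a function $b$. Then $b(0)=1$, and the coefficients of $g^N$ converge to those of the formal power series $g\coloneqq1/b$.

For every polynomial $u$ and every $n$, we therefore have $b^Nu\,P_ng^N\to bu\,P_ng$ weakly in $H^2$. Put $\Phi\coloneqq\Phi[\kappa,b]$. Weak lower semicontinuity of the norm, Fatou's lemma, and \eqref{eq:moments} give
\[
 \int_\T\Phi|u|^2\dd\sigma\le\liminf_{N\to\infty}\int_\T\Phi_N|u|^2\dd\sigma=\int_\T f|u|^2\dd\sigma .
\]
Taking for $|u|^2$ the rotated Fej\'er kernels, we conclude that $\Phi\le f$ a.e. In particular, $b\in H^\infty$.

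We may now apply \eqref{eq:lower} to $u=g^N$, which gives
\[
 \int_\T(f-\Phi)|g^N|^2\dd\sigma+d_0\|bg^N-1\|^2\le\kappa_N-\kappa\longrightarrow0 .
\]
Thus $bg^N\to1$ in $H^2$. By Beurling's theorem $b$ is outer, and so is $g$. Along a further subsequence, $g^N\to1/b$ a.e.\ on $\T$. Fatou's lemma shows that $\int_\T(f-\Phi)|b|^{-2}\dd\sigma=0$. Hence $f=\Phi$, which is \eqref{eq:fact}.

c) \emph{Uniqueness}: Let $(\kappa,\tilde g)$ satisfy \eqref{eq:fact} with the same $\kappa$ as in b). By \eqref{eq:lower}, $g^N/\tilde g\to1$ in $H^2$. So $\tilde g$ is the coefficientwise limit of $g^N$, that is, $\tilde g=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(i) If $\kappa>0$, then $\rho+\kappa\delta_0$ is a Hardy weight by \eqref{eq:lower}. Suppose that $g_n=0$ for some $n$, and write $u\in C_0(\N_0)$ as $gF$. Then \eqref{eq:lower} gives
\[
 |u_n|^2=\Bigl|\sum_{j=1}^nF_j\,g_{n-j}\Bigr|^2\le\|P_ng\|^2\,\|F-F_0\|^2\le\frac{\|P_ng\|^2}{d_0}\,Q(u),
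\]
so $\rho$ can be increased at the site $n$. Conversely, if $\kappa=0$, then $Q(g^N)\to0$ and $g^N\to g$ coefficientwise. If moreover no $g_n$ vanishes, $\rho$ is critical by Lemma~\ref{lem:null}.

(ii) Let $\rho$ be critical, so that $\kappa=0$. Integration of \eqref{eq:fact} gives
\[
 \int_\T|hg|^2\dd\sigma=\sum_{n=0}^\infty\rho_n|g_n|^2 .
\]
If this number is finite, the outer function $hg$ lies in $H^2$. Then $g\in\cE_f$ and $Q(g)=0$, so $\rho$ is not optimal.

Suppose that it is infinite. Then $g\notin\cE_f$, and $\rho$ is optimal near infinity by Lemma~\ref{lem:null}. Let $u\in\cE_f$ satisfy $Q(u)=0$, and choose polynomials $u^j\to u$ in $\cE_f$. By \eqref{eq:lower}, $\|u^j/g-u^j_0\|\to0$. Comparing coefficients, we get $u=u_0g$, and hence $u=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:spec}}\label{sec:spec}

The operator of multiplication by $\rho$ is compact, which gives the formula for the essential spectrum. In this section $Q(u)=\langle u,Hu\rangle$ need not be non-negative, but \eqref{eq:shift} still shows that $S^*HS\ge H$.

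\subsection{Proof of the absolute continuity}

The idea is to bound the argument of a Weyl function of $H$ from below by that of a Toeplitz operator. The vector $\delta_0$ need not be cyclic, so we do this for a family of vectors with dense span.

Fix $a\in(-1,1)$, and let $U\coloneqq(S-a)(I-aS)^{-1}$ be the multiplication by a Blaschke factor. The vectors
\[
 e_n\coloneqq U^n\,\frac{\sqrt{1-a^2}}{1-az},\qquad n\in\N_0,
\]
form an orthonormal basis of $H^2$. As $U^*T_fU=T_f$, the matrix of $T_f$ in this basis is Toeplitz. Moreover, for $u=(I-aS)w$ the mixed terms cancel in
\[
 Q(Uu)-Q(u)=Q\bigl((S-a)w\bigr)-Q\bigl((I-aS)w\bigr)=(1-a^2)\bigl(Q(Sw)-Q(w)\bigr).
\]
Therefore $U^*HU\ge H$.

\begin{lemma}\label{lem:arg}
Let $W(\zeta)\coloneqq\langle e_0,(H-\zeta)^{-1}e_0\rangle$ and $x_0>f_{\min}$. There is $\eta\in(0,\pi)$ such that
\[
 \eta\le\arg W(\zeta)<\pi\quad\text{whenever }\Re\zeta>x_0\text{ and }\Im\zeta>0 .
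\]
\end{lemma}
\begin{proof}
Fix $\zeta$ with $\Im\zeta>0$. The function $x\mapsto\arg(x-\zeta)\in(-\pi,0)$ is increasing on the real line. For a Hermitian matrix $A$ with eigenvalues $a_j$, put $\Theta(A)\coloneqq\sum_j\arg(a_j-\zeta)$. By the min-max principle, $A\le B$ implies $\Theta(A)\le\Theta(B)$.

Let $A'$ arise from $A$ by deleting the $j$-th row and column. The eigenvalues of $A'$ and $A$ interlace, so $\Theta(A')-\Theta(A)\in(0,\pi)$. By Cramer's rule, this difference is the principal argument of the $j$-th diagonal entry of $(A-\zeta)^{-1}$.

Let $H_N$ be the matrix of $H$ on the span of $e_0,\dots,e_N$. Deleting its last row and column gives $H_{N-1}$. Deleting the first ones gives the corresponding section of $U^*HU$, which is at least $H_{N-1}$. Consequently,
\begin{equation}\label{eq:corners}
 \arg\bigl((H_N-\zeta)^{-1}\bigr)_{0,0}\ge\arg\bigl((H_N-\zeta)^{-1}\bigr)_{N,N}.
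\end{equation}

We let $N\to\infty$ and use that strong convergence of uniformly bounded self-adjoint operators implies strong convergence of their resolvents. The entry on the left of \eqref{eq:corners} tends to $W(\zeta)$. For the entry on the right, reverse the order of the basis. The matrices
\[
 \bigl(\langle e_{N-j},He_{N-k}\rangle\bigr)_{j,k=0}^N,
\]
extended by zeros, converge strongly to the transpose of the matrix of $T_f$ in the basis $\{e_n\}$, because $\|\rho e_{N-k}\|\to0$ for fixed $k$. This transpose is a Toeplitz matrix $T_{\check f}$ with the same spectrum as $T_f$, so $\essinf\check f=f_{\min}$. By \eqref{eq:weyl} and \eqref{eq:corners}, for $\Re\zeta>x_0$,
\[
 \arg W(\zeta)\ge-\int_\T\arg(\check f-\zeta)\dd\sigma\ge\frac\pi2\,\sigma\{\check f\le x_0\}\eqqcolon\eta>0 .
\]
The upper bound holds since $\Im W(\zeta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}\,(i)]
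Take $x_0$ and $\eta$ as in Lemma~\ref{lem:arg}, and choose $1<p<\pi/(\pi-\eta)$. In the quadrant $\Re\zeta>x_0$, $\Im\zeta>0$, the function
\[
 \omega\coloneqq\Re\bigl[(\ee^{-\ii(\pi+\eta)/2}\,W)^p\bigr]
\]
is harmonic, and $\omega\ge c|W|^p$ with a constant $c>0$. For $x_0<x_1<x_2$, put $\beta\coloneqq\pi/(x_2-x_1)$ and
\[
 I(y)\coloneqq\int_{x_1}^{x_2}\omega(x+\ii y)\sin\bigl(\beta(x-x_1)\bigr)\dd x,\qquad y>0 .
\]
Two integrations by parts give
\[
 I''(y)=\beta^2I(y)-\beta\bigl(\omega(x_1+\ii y)+\omega(x_2+\ii y)\bigr)\le\beta^2I(y).
\]
Hence $I'(y)\cosh\beta y-\beta I(y)\sinh\beta y$ is non-increasing. It follows that the derivative of $I(y)/\cosh\beta y$ is bounded from below on $(0,1]$, and so $I$ is bounded on $(0,1]$.

Thus $W(\cdot+\ii y)$ stays bounded in $L^p$ on compact subintervals of $(f_{\min},\infty)$ as $y\to0$. By the Stieltjes inversion formula, the spectral measure of $e_0$ is absolutely continuous on $(f_{\min},\infty)$. The vectors with this property form a closed subspace. It contains $1/(1-az)$ for every $a\in(-1,1)$, and so it is all of $H^2$.
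\end{proof}

\subsection{Proof of the oscillation theorem}

Let $\rho$ be strictly decreasing, and let $Hg=\lambda g$ with $\lambda<f_{\min}$ and $0\ne g\in H^2$. Denote by $k<\infty$ the number of eigenvalues below $\lambda$, counted with multiplicity. Write $g=\vartheta G$ with $\vartheta$ inner and $G$ outer. The form $q(u)\coloneqq\langle u,(H-\lambda)u\rangle$ satisfies
\begin{equation}\label{eq:q}
 q(u+cg)=q(u)\quad\text{and}\quad q(Su)>q(u)\qquad\text{for all }c\in\C\text{ and }0\neq u\in H^2 .
\end{equation}

a) \emph{The form $q$ is non-negative on $\vartheta H^2$}: If $F$ is a polynomial, then $gF=F_0\,g+S(g\,S^*F)$. By \eqref{eq:q}, $q(gF)\ge q(g\,S^*F)$. Induction on the degree gives $q(gF)\ge0$, and Beurling's theorem proves the claim. The subspace $\vartheta H^2$ therefore meets the negative spectral subspace of $H-\lambda$ trivially, whence $k\le\dim K_\vartheta$.

b) \emph{The form $q$ is negative definite on $G\cdot(K_\vartheta\cap H^\infty)$}: Let $0\ne\phi\in K_\vartheta\cap H^\infty$. As $\phi\perp\vartheta H^2$, the bounded function $\psi\coloneqq\overline\vartheta\phi$ on $\T$ has a Fourier series of the form $\sum_{j\ge1}\psi_jz^{-j}$. Let $s_i\coloneqq\sum_{1\le j\le i}\psi_jz^{-j}$ and
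\[
 u^i\coloneqq z^i(\psi-s_i)\,g,\qquad i\in\N_0 .
\]
Then $u^0=G\phi$ and $u^{i+1}=Su^i-\psi_{i+1}\,g$. So all $u^i$ belong to $H^2$, and \eqref{eq:q} gives
\[
 q(u^0)<q(u^1)\le q(u^i)\le\|H-\lambda\|\,\|u^i\|^2\qquad\text{for }i\ge1 .
\]
It remains to show that $\liminf_i\|u^i\|=0$. For a.e.\ $z\in\T$ and all $w\in\D$, we have
\[
 \sum_{i=0}^\infty\bigl(\psi(z)-s_i(z)\bigr)w^i=\frac1{1-w}\Bigl(\psi(z)-\sum_{j=1}^\infty\psi_jz^{-j}w^j\Bigr).
\]
The last series is a value of the Poisson integral of $\psi$, so its modulus is at most $\|\psi\|_\infty$. Parseval's identity on the circle $|w|=r<1$ yields
\[
 \Lambda_r\coloneqq(1-r^2)\sum_{i=0}^\infty r^{2i}|\psi-s_i|^2\le4\|\psi\|_\infty^2\quad\text{a.e. on }\T .
\]
Since $s_i\to\psi$ in $L^2(\T)$, we also have $\Lambda_r\to0$ in $L^1(\T)$ as $r\to1$. By dominated convergence,
\[
 (1-r^2)\sum_{i=0}^\infty r^{2i}\|u^i\|^2=\int_\T|g|^2\Lambda_r\dd\sigma\longrightarrow0,
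\]
which proves the claim.

Claim b) gives $\dim(K_\vartheta\cap H^\infty)\le k$, and hence $\dim K_\vartheta\le k$ by density. Together with a), this shows that $\vartheta$ is a Blaschke product of degree $k$.

c) \emph{Simplicity}: If $\lambda$ were a multiple eigenvalue, the spectral subspace of $H$ for $(-\infty,\lambda]$ would have dimension at least $k+2$. The space $S\vartheta H^2$ has codimension $k+1$. So we would find $0\ne u\in\vartheta H^2$ with $q(Su)\le0$. But $q(Su)>q(u)\ge0$ by \eqref{eq:q} and a). This contradiction completes the proof of Theorem~\ref{thm:spec}.\qed

\section{Proofs of Theorems~\ref{thm:opt} and~\ref{thm:clas}}\label{sec:explicit}

Let $\nu$ be the arcsine law on $(0,1)$ and $c_m$ its moments,
\[
 \mathrm d\nu(t)\coloneqq\frac{\mathrm dt}{\pi\sqrt{t(1-t)}},\qquad c_m\coloneqq\int t^m\dd\nu(t)=\frac1{4^m}\binom{2m}m .
\]
Then $\sum_mc_mz^m=(1-z)^{-1/2}$ and $c_m\sim(\pi m)^{-1/2}$. Under the assumptions of Theorem~\ref{thm:opt}, we have $v_0>0$ and $h>0$ on $[0,1)$. The weight \eqref{eq:opt} reads $\rho_n\coloneqq\rho^f_n=p_n/\g_n$, where
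\[
 \g_n=\sum_{m=0}^nv_{n-m}c_m>0\quad\text{and}\quad p_n\coloneqq\int t^nh(t)\dd\nu(t)>0 .
\]
As $h(t)\sum_kv_kt^k=1$, monotone convergence gives
\begin{equation}\label{eq:adjoint}
 \sum_{k=0}^\infty v_k\,p_{m+k}=c_m,\qquad m\in\N_0 .
\end{equation}

\subsection{Proof of the Hardy inequality for \texorpdfstring{$\rho^f$}{rho}}

We use Schur's test with its remainder. Let $u\in\cE_f$ and $\phi\coloneqq hu$, so that $u_n=\sum_{m\le n}v_{n-m}\phi_m$. Lagrange's identity states that
\[
 \g_n\sum_{m=0}^nv_{n-m}\frac{|\phi_m|^2}{c_m}-|u_n|^2
 =\sum_{0\le m<l\le n}v_{n-m}v_{n-l}\,c_mc_l\Bigl|\frac{\phi_m}{c_m}-\frac{\phi_l}{c_l}\Bigr|^2 .
\]
We multiply by $\rho_n$ and sum over $n$. By \eqref{eq:adjoint}, the first terms add up to $\|\phi\|^2$. Hence
\begin{equation}\label{eq:schur}
 Q(u)=\sum_{n=0}^\infty\rho_n\sum_{0\le m<l\le n}v_{n-m}v_{n-l}\,c_mc_l\Bigl|\frac{\phi_m}{c_m}-\frac{\phi_l}{c_l}\Bigr|^2\ge0 .
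\end{equation}

\subsection{Proof of the optimality}

a) \emph{Non-attainability}: Since $f$ is not constant, $v_k>0$ for some $k\ge1$. If $Q(u)=0$, the terms of \eqref{eq:schur} with $n=l=m+k$ show that $\phi_m/c_m$ is a $k$-periodic sequence. But $\phi\in\ell^2(\N_0)$, while $\sum_mc_m^2$ diverges along every arithmetic progression. So $\phi=0$.

b) \emph{Criticality and optimality near infinity}: We show that, for suitable test functions, $Q$ is bounded by the remainder in Hilbert's inequality, which does not depend on $f$. For $\varepsilon\in(0,1)$, put $\xi(t)\coloneqq(1-t)^\varepsilon$ and
\[
 \phi_m\coloneqq\int t^m\xi(t)\dd\nu(t),\qquad\psi_n\coloneqq\int t^nh(t)\xi(t)\dd\nu(t),\qquad J\coloneqq\int\frac{\xi^2(t)}{\sqrt{1-t}}\dd\nu(t)<\infty .
\]
We have
\[
 \|\phi\|^2=\iint\frac{\xi(s)\xi(t)}{1-st}\dd\nu(s)\dd\nu(t)\quad\text{and}\quad\int\frac{\mathrm d\nu(s)}{1-st}=\frac1{\sqrt{1-t}} .
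\]
Therefore $\|\phi\|^2\le J$ and
\[
 J-\|\phi\|^2=\iint_{s<t}\frac{(\xi(s)-\xi(t))^2}{1-st}\dd\nu(s)\dd\nu(t).
\]
Substitute $1-s=x$ and $1-t=xr$ with $x,r\in(0,1)$. Using $1-st\ge x$, $1-xr\ge1-r$, and $1-r^\varepsilon\le\varepsilon|\log r|$, we get
\begin{equation}\label{eq:hilbert}
 J-\|\phi\|^2\le\frac{\varepsilon^2}{\pi^2}\int_0^1\frac{x^{2\varepsilon-1}}{\sqrt{1-x}}\dd x\int_0^1\frac{\log^2r}{\sqrt{r(1-r)}}\dd r\le C\varepsilon
\end{equation}
with an absolute constant $C$.

Now let $u\coloneqq\phi/h\in\cE_f$; its coefficients are non-negative. As in \eqref{eq:adjoint}, we have $\sum_kv_k\psi_{m+k}=\phi_m$, and so $\sum_nu_n\psi_n=\|\phi\|^2$. By the Cauchy--Schwarz inequality, $\psi_n^2\le p_n\int t^nh\,\xi^2\dd\nu$. Since $h(t)\g(t)=(1-t)^{-1/2}$, it follows that
\[
 \sum_{n=0}^\infty\frac{\psi_n^2}{\rho_n}\le\int\g(t)h(t)\xi^2(t)\dd\nu(t)=J .
\]
Summing the inequalities $\rho_nu_n^2\ge2u_n\psi_n-\psi_n^2/\rho_n$ and using \eqref{eq:hilbert}, we arrive at
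\[
 Q(u)=\|\phi\|^2-\sum_{n=0}^\infty\rho_nu_n^2\le J-\|\phi\|^2\le C\varepsilon .
\]
As $\varepsilon\to0$, we have $\phi_m\to c_m$, and thus $u_n\to\g_n>0$. Moreover,
\[
 \sum_{n=0}^\infty\rho_n\g_n^2=\sum_{n=0}^\infty p_n\g_n=\int\frac{\mathrm d\nu(t)}{\sqrt{1-t}}=\infty .
\]
By Lemma~\ref{lem:null}, $\rho$ is critical and optimal near infinity. Theorem~\ref{thm:opt} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:clas}}

The left-hand side of \eqref{eq:clas} equals $\langle u,T_fu\rangle$. Let $\chi(z)=\sum_{k\ge1}\chi_kz^k$ be the generating function of the first strict ascending ladder height of the symmetric walk whose jumps $\pm k$ have probabilities proportional to $\mu_k$. Thus $\chi_k\ge0$ and $\sum_k\chi_k\le1$. The \textit{Wiener--Hopf factorisation} \cite[Ch.~XVIII.3]{Fel} states that $f$ is a positive multiple of $|1-\chi|^2$ on $\T$. The function $1-\chi$ has positive real part in $\D$, so it is outer. Hence
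\begin{equation}\label{eq:ladder}
 h=h(0)\,(1-\chi).
\end{equation}
In particular, $\log(h(0)/h)$ and $1/h$ have non-negative Taylor coefficients.

The argument below is that of Hopf's maximal ergodic lemma, cf.~\cite{Gar}. Put $\phi\coloneqq hu$ and
\[
 r_n\coloneqq\frac1{V_n}\sum_{m=0}^nv_{n-m}|\phi_m|\ge\frac{|u_n|}{V_n}.
\]
Fix $N\in\N$ and $\lambda>0$, and let $w_n\coloneqq(r_n-\lambda)V_n$. The sequence $w$ is the convolution of $v$ with $|\phi_m|-\lambda$. By \eqref{eq:ladder},
\[
 |\phi_n|-\lambda=h(0)\Bigl(w_n-\sum_{k=1}^n\chi_kw_{n-k}\Bigr).
\]
Summing over the set $E_\lambda\coloneqq\{n\le N\mid r_n>\lambda\}$, we obtain
\[
 \sum_{n\in E_\lambda}\bigl(|\phi_n|-\lambda\bigr)\ge h(0)\Bigl(1-\sum_{k=1}^\infty\chi_k\Bigr)\sum_{n=0}^N\max\{w_n,0\}\ge0 .
\]
Integration over $\lambda\in(0,\infty)$ gives $\sum_{n\le N}r_n^2\le2\sum_{n\le N}|\phi_n|r_n$. By the Cauchy--Schwarz inequality, $\sum_{n\le N}r_n^2\le4\|\phi\|^2$. Letting $N\to\infty$ proves \eqref{eq:clas}.

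Suppose finally that $s^2\coloneqq\sum_kk^2\mu_k<\infty$. Then $f\le s^2|1-z|^2$ on $\T$, and $f/|1-z|^2\to s^2$ as $z\to1$. The Poisson representation of the outer function $h/(1-z)$ shows that $h(t)/(1-t)\to s$ as $t\to1^-$. By the Hardy--Littlewood Tauberian theorem, $V_n\sim n/s$. If \eqref{eq:clas} holds with a constant $C$ in place of $1/4$, then $-\Delta\ge C/(s^2V_n^2)$, and this weight is asymptotic to $C/n^2$. The weight $\rho^{(1)}_n\sim1/(4n^2)$ is optimal near infinity for $-\Delta$, so $C\le1/4$.\qed

\end{document}
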